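\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mt}{\tilde m_q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\begin{center}
{\bf\LARGE D3/D7 holographic gauge theory\\[3mm]
and the exact threshold of the chemical potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask when the critical chemical potential $\mu_c$ of the D3/D7 system
equals the effective quark mass $\mt$. At finite temperature and without
gauge condensate we prove $F\ge F_M+\mt|n|$, where $F_M$ is the free energy
of the Minkowski embedding and $n$ is the mean quark density. The bound has
the BPS form although supersymmetry is broken. It holds at any density, for
every static D7 brane with electric flux, homogeneous or not, up to $0.74$ of
the meson melting temperature. In this range $\mu_c=\mt$ exactly, and the
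homogeneous transition is continuous. We also give a local criterion for the
strict inequality $\mu_c<\mt$. For the brane actions of Ghoroku, Ishihara and
Nakamura, it is met in dS$_4$ at every cosmological constant, and at low
temperature for every nonzero gauge condensate.
\end{abstract}

\section{Introduction}

Quarks are added to holographic gauge theories by a probe D7 brane \cite{KK},
and their density is carried by the electric flux on it \cite{NSSY,KMMMT}.
Ghoroku, Ishihara and Nakamura \cite{GIN} observed that the chemical potential
of the black hole embeddings tends to the effective quark mass $\mt$ as the
density goes to zero. They identified $\mu=\mt$ with the boundary of the zero
density phase, both at finite temperature, with or without a gauge condensate
$q$, and in dS$_4$.

More has since been learned for $q=0$. At $T=0$ the homogeneous problem is
solvable and the transition is of second order \cite{KO}. For $T>0$ a first
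order line close to $\mu=\mt$ was reported from numerical work \cite{MMMT}.
Faulkner and Liu \cite{FL} then found, by matched expansions checked
numerically, that $\mu-\mt$ is proportional to $n\log(1/n)$ at small density
$n$. They concluded that the transition is of third order up to a tricritical
point, where the coefficient changes sign. That point lies just below the
melting temperature $T_d=2.166\,m_q/\sqrt{\lambda_t}$, where
$\lambda_t=R^4/\alpha'^2$. Other brane systems are treated in \cite{Ben}.

However, the phase boundary is set by the least free energy per quark among
all states. An expansion at small homogeneous density does not exclude a dense
state, a droplet or a lattice of spikes with a lower value. The fluctuation
analysis of \cite{Ammon} allows spatial modulation, but it is linear and
concerns the dense phase at $T=0$. To our knowledge, no lower bound covering
such states is known at $T>0$.

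We prove such a bound here for $q=0$ and $T\le1.61\,m_q/\sqrt{\lambda_t}$, and
it gives $\mu_c=\mt$. We also obtain an upper bound in all the backgrounds of
\cite{GIN}. It shows that the critical curves proposed there, for dS$_4$ and
for $q>0$ at low temperature, lie strictly above the true threshold of those
models.

The lower bound uses a calibration \cite{HL} together with a term for the
electric flux, as in the supersymmetric bounds for brane spikes \cite{BIon}.
The new step is to construct one in a black hole background, where no Killing
spinor supplies it. The upper bound uses a classical field of extremals. For
the thermal background with $q=0$, the logarithm which appears in it is due to
\cite{FL}.

Sections 2 and 3 fix the backgrounds and the free energy. The upper bound is
derived in section 4. Section 5 treats finite temperature and contains the
lower bound, and section 6 treats dS$_4$. The last section summarizes the
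results and what remains open.

\section{Background geometry}

We set $R=1$ and write the six transverse directions as
$U^{-2}(d\rho^2+\rho^2d\Omega_3^2+dw^2+w^2d\varphi^2)$, with
$U^2=\rho^2+w^2$. The unit of $U$ is chosen so that the horizon is at $U=1$.

\medskip\noindent{\bf (1) Finite temperature:} The solution of \cite{GSUY} is
\begin{equation}
ds^2=e^{\Phi/2}\Big\{r^2(-f^2dt^2+d\vec x^{\,2})+\frac{dU^2}{U^2}
+d\Omega_5^2\Big\},
\end{equation}
\begin{equation}
h=U^{-4},\quad r^2=U^2(1+h),\quad f=\frac{1-h}{1+h},\quad
e^\Phi=1+4\hat q\artanh h .
\end{equation}
In the original units, $\hat q=q/(\pi R^2T)^4$.

\medskip\noindent{\bf (2) dS$_4$:} As in \cite{GIN} we take $q=0$. The metric
is \cite{dS}
\begin{equation}
ds^2=U^2(1-U^{-2})^2\big(-dt^2+e^{2\sqrt\lambda\,t}d\vec x^{\,2}\big)
+\frac{dU^2}{U^2}+d\Omega_5^2 ,
\end{equation}
where the unit of $U$ is the horizon radius $\sqrt\lambda R^2/2$.

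\section{D7 brane action and equation of motion}

\noindent{\bf Homogeneous configurations:} A brane which preserves the
translations and $SO(4)$ is a curve in the $(\rho,w)$ plane. A Legendre
transformation of the actions of \cite{GIN} with respect to $A_0$ gives
\begin{equation}
F=\int\Big(\sqrt{n^2a^2+\rho^6g^2}\;ds-\rho^3C_8\,d\rho\Big),\qquad
ds^2=d\rho^2+dw^2 . \label{F}
\end{equation}
Here $n$ is the density, and $a,g,C_8$ are functions of $U$:
\begin{align}
\text{finite }T:&\quad a=\frac{1-h}{\sqrt{1+h}}\,e^{\Phi/2},\quad
g=(1-h^2)e^\Phi,\quad C_8=4\hat qh, \label{agT}\\
\text{dS}_4:&\quad a=1-U^{-2},\quad g=a^4,\quad C_8=0 . \label{agdS}
\end{align}
For $n\ne0$ the curve starts on the horizon \cite{KMMMT}. For $n=0$ there are
also Minkowski embeddings $w_\ell(\rho)$, with tip $w_\ell(0)=\ell>1$. Near
the tip their equation of motion gives
\begin{equation}
w_\ell=\ell+\tfrac12\kappa(\ell)\rho^2+O(\rho^4),\qquad
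\kappa=\frac{g'-C_8'}{4g}. \label{tip}
\end{equation}

We fix one of them, with tip $L$ and free energy $F_M$. Its current and
effective quark masses are
\begin{equation}
m=w_L(\infty),\qquad \mt=\mt(L)=\int_1^La\,dU .
\end{equation}
At finite temperature $m=2\sqrt2\,m_q/(\sqrt{\lambda_t}\,T)$. Every competing
configuration is required to end on $w_L$ at a large cutoff radius. All
estimates below are uniform in the cutoff.

\medskip\noindent{\bf General configurations:} At finite temperature with
$q=0$ we drop all symmetry assumptions. Let $\vec x$ lie on a torus of any
volume $V_3$. A static brane is a compact, oriented, piecewise smooth
7-manifold $\Sigma$ in a time slice. Its boundary consists of the cutoff
boundary of $w_L$ and any number of components on the horizon. Its topology is
arbitrary.

For a purely electric field the Wess--Zumino term vanishes. The Legendre
transform of the DBI action is then
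\begin{equation}
F=\frac1{2\pi^2V_3}\int_\Sigma N\sqrt{1+|D|^2}\;dV,\qquad N=rf, \label{Fgen}
\end{equation}
where the displacement $D$ is any divergence free vector field on $\Sigma$.
Its flux through the cutoff boundary is $2\pi^2V_3\,n$. For a homogeneous
brane, (\ref{Fgen}) reduces to (\ref{F}).

\section{Chemical potential and phase transition}

The grand potential is $F-\mu n$. Hence $w_L$ is undercut by a charged state
exactly when $\mu$ exceeds
\begin{equation}
\mu_c=\inf\frac{F-F_M}{n},
\end{equation}
where the infimum runs over all configurations with $n>0$.

\medskip\noindent{\bf Upper bound:} {\it Let
\begin{equation}
K=\kappa'-\kappa^2+\frac{a'}{a}\Big(\kappa+\frac1L\Big), \label{K}
\end{equation}
with all functions evaluated at $U=L$. For small $n>0$ there is a homogeneous
configuration with
\begin{equation}
F\le F_M+\mt n+\frac{a(L)^2K}{4g(L)}\,n^2\log\frac1n+O(n^2). \label{upper}
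\end{equation}
Therefore $\mu_c\le\mt$, and $\mu_c<\mt$ whenever $K<0$.}

\medskip
To prove this, take a small fixed $\delta$. The curves $w_\ell$ with
$|\ell-L|\le\delta$ and $\rho\le\delta$ foliate a neighborhood of the tip. Let
$ds_\parallel$ and $ds_\perp$ be the components of a displacement along and
across the leaves. Let $\mathcal S$ be the $n=0$ free energy of the leaf
through a point, measured from its tip. The Hamilton--Jacobi formula and
(\ref{tip}) give
\begin{align}
d\mathcal S&=\rho^3g\,ds_\parallel-\rho^3C_8\,d\rho,\\
a\,ds_\perp&=\frac{a(U)\,\partial_\ell w_\ell}{\sqrt{1+w_\ell'^2}}\,d\ell
=\Big(1+\tfrac12K(\ell)\rho^2+O(\rho^4)\Big)d\mt(\ell).
\end{align}
We build a trial curve from three pieces.

The outer piece is $w_L$ for $\rho\ge\delta$. The charge raises its free
energy by at most $n^2\int a^2ds/(2\rho^3g)=O(n^2)$.

The middle piece runs from this point down to the leaf $\ell=L-\delta$, in the
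direction $ds_\parallel:ds_\perp=\rho^3g:na$. Along it the first term of
(\ref{F}) equals $\rho^3g\,ds_\parallel+na\,ds_\perp$, so
\begin{equation}
dF=d\mathcal S+n\,d\mt+n\Big(\tfrac12K(\ell)\rho^2+O(\rho^4)\Big)d\mt .
\label{mid}
\end{equation}
Since $ds_\parallel=(1+O(\rho^2))d\rho+O(\rho)d\ell$, the variable
$y=n/\rho^2$ obeys
\begin{equation}
-\frac{dy}{d\ell}=\frac{2g(L)}{a(L)}\big[1+O(\rho^2+y+L-\ell)\big].
\end{equation}
For small $\delta$ and $n\le\delta^3$ the bracket stays between $1/2$ and
$3/2$. Thus $y$ increases from $n/\delta^2$ to a value of order $\delta$, with
$L-\ell=O(y)$, and the piece ends at $\rho^2=O(n)$. The last term of
(\ref{mid}) integrates to
\[
\frac{a^2K}{4g}\,n^2\int\frac{dy}{y}\big[1+O(y+n/y)\big]
=\frac{a^2K}{4g}\,n^2\log\frac1n+O(n^2).
\]
At the lower end $\mathcal S=O(\rho^4)=O(n^2)$.

The inner piece is the radial segment from there to the horizon. On it
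$\rho^2=O(n)$, $C_8\,d\rho\ge0$, and $g^2/a$ is bounded. Its free energy is at
most
\[
\int\Big(na+\frac{\rho^6g^2}{2na}\Big)dU=n\,\mt(L-\delta)+O(n^2).
\]
The sum of the three pieces gives (\ref{upper}).

\section{Phase transition at finite temperature}

We first take $q=0$. The condensate is restored in (vi).

\medskip\noindent{\bf Lower bound:} {\it If $L\ge\sqrt3$, every configuration
$(\Sigma,D)$ of section 3 satisfies
\begin{equation}
F\ \ge\ F_M+\mt\,|n| . \label{lower}
\end{equation}
With (\ref{upper}) this gives $\mu_c=\mt$. Every $m\ge7/4$ is realized by such
an $L$, so the result holds for $T\le1.61\,m_q/\sqrt{\lambda_t}$.}

\medskip
The proof occupies (i)--(iv). We put $\rho=e^\sigma\sin\theta$,
$w=e^\sigma\cos\theta$ and
\begin{equation}
G=2\sinh4\sigma=h^{-1}-h,\quad C=2\cosh4\sigma=h^{-1}+h,\quad k=C/G .
\end{equation}
Then $N=dr/d\sigma$, $Nr^3=G$, $N^4=Gf^3$ and $C^2-G^2=4$.

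\medskip\noindent{\bf (i) Reduction to two functions:}
Suppose that $S(\sigma,\theta)$ and $P(\sigma,\theta)$ are Lipschitz and
piecewise smooth, and have the following properties.
\begin{itemize}
\item[(a)] $S=P=0$ on the horizon, and $S=O(\theta^4)$ at the axis.
\item[(b)] On $w_L$, $P=\mt$ and $S$ is the free energy measured from the tip.
\item[(c)] With gradients taken in the flat $(\sigma,\theta)$ plane, the
vectors $\bu=\nabla S/(G\sin^3\theta)$ and $\bv=\nabla P/N$ satisfy
$(\bu\cdot\be)^2+(\bv\cdot\be)^2\le1$ for every unit vector $\be$.
\end{itemize}
We show that (\ref{lower}) follows.

The spatial metric is $r^2d\vec x^{\,2}+d\sigma^2+d\theta^2
+\sin^2\theta\,d\Omega_3^2+\cos^2\theta\,d\varphi^2$. Let $V$ be the span of
the $\sigma,\theta,\varphi$ directions. Since $7+3>9$, each tangent plane of
$\Sigma$ contains a unit vector $\be\in V$. Let $\Pi$ be the orthogonal
complement of $\be$ in that plane, and let $j\le1$ be the absolute determinant
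of the projection $\Pi\to V^\perp$. With $\epsilon_3$ the volume form of
$S^3$, the form $\omega=dS\wedge d^3x\wedge\epsilon_3$ restricts to
$\pm Nj(\bu\cdot\be)\,dV$.

Every singular value of the projection is at least $j$. A unit vector of $\Pi$
therefore has a component of length at most $\sqrt{1-j^2}$ in $V$. As
$|\bv|\le1$, the part of $\bv$ tangent to $\Sigma$ obeys
\[
|\bv_\Sigma|^2\le(\bv\cdot\be)^2+(1-j^2)\big[1-(\bv\cdot\be)^2\big]
\le1-j^2(\bu\cdot\be)^2 .
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}
N\sqrt{1+|D|^2}\,dV\ \ge\ \omega|_\Sigma\pm D\cdot\nabla P\,dV .
\end{equation}
Where $\Sigma$ runs inside an interface of $S$ or $P$, the tangential
derivatives can be taken from either side. By Stokes' theorem,
$\nabla\cdot D=0$, (a) and (b), the right side integrates to
$2\pi^2V_3(F_M\pm\mt n)$. This is (\ref{lower}).

\medskip\noindent{\bf (ii) The Minkowski embedding:}
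Write $w_L$ as $\sigma=\bar\sigma(\theta)$, with $\bar\sigma'=\tan\chi$. A bar
denotes the value on $w_L$ at the same $\theta$, and the index $0$ the value
at the tip. The assumption $L\ge\sqrt3$ means
\begin{equation}
h_0\le\tfrac19,\qquad G_0\ge\tfrac{80}9,\qquad C_0\ge\tfrac{82}9,\qquad
k_0\le\tfrac{41}{40}.
\end{equation}
The free energy from the tip is
$S_M(\theta)=\int_0^\theta\bar G\sin^3\theta\,d\theta/\cos\chi$. The equation
of motion is $\chi'=4\bar k-3\cot\theta\tan\chi$, or
\begin{equation}
Q'=\bar k\sin^3\theta\cos\chi,\qquad Q\equiv\tfrac14\sin^3\theta\sin\chi .
\label{eom}
\end{equation}
We need three consequences.

First, $d=\tan\chi-\bar k\tan\theta$ vanishes at $\theta=0$ and satisfies
\[
d'+\Big[\frac{3\cot\theta}{\cos^2\chi}-\bar k(\tan\chi+\bar k\tan\theta)\Big]d
=\bar k(\bar k^2-1)\tan^2\theta+\frac{16}{\bar G^2}\tan\chi\tan\theta .
\]
Hence $d\ge0$ and $\chi\ge\theta$. The equation of motion keeps $\chi$ below
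$\pi/2$ for $\theta<\pi/2$. So the solution exists on that whole interval, and
$\bar\sigma\to\infty$. Since
$(\log\bar G\cos^4\chi)'=12\,d\tan\chi\cot\theta\ge0$, we obtain
\begin{equation}
\gamma\equiv\cos^2\chi\ \ge\ \xi\equiv(G_0/\bar G)^{1/2}. \label{gam}
\end{equation}

Second, (\ref{eom}) gives $(Q\bar C-S_M)'=4Q'/\bar C$. As $\bar C$ increases,
\begin{equation}
4Q/\bar C\ \le\ Q\bar C-S_M\ \le\ 4Q/C_0 . \label{SM}
\end{equation}

Third, the slope of $w_L(\rho)$ is $\tan\vartheta$ with
$\vartheta=\chi-\theta\ge0$, and the equation of motion reads
\[
\frac{d}{d\rho}(\rho^3\sin\vartheta)=\frac{8\rho^3\cos\chi}{U^5G}
\le\frac{8.1\,\rho^3}{(\rho^2+L^2)^{9/2}} .
\]
Integration gives $\sin\vartheta<0.05$ and
$\int_0^\infty\sin\vartheta\,d\rho\le8.1/(14L^7)$. Thus
$L\le m\le L+0.58L^{-7}$, and $m<7/4$ at $L=\sqrt3$. By continuity, every
$m\ge7/4$ occurs for some $L>\sqrt3$.

\medskip\noindent{\bf (iii) Choice of $S$ and $P$:}
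Put $\zeta=e^{2(\sigma-\bar\sigma)}$ and $z=\sigma_0+\sigma-\bar\sigma$. The
brane $w_L$ is at $\zeta=1$, or $z=\sigma_0$. Define
\begin{equation}
P=\begin{cases}0&z\le0,\\ r(z)-r(0)&0\le z\le\sigma_0,\\
\mt&z\ge\sigma_0,\end{cases}
\qquad
S=\begin{cases}\max(S_1,S_2)&\zeta\le1,\\ S_1&\zeta\ge1,\end{cases}
\end{equation}
where $r(z)$ is the value of $r$ at $\sigma=z$, and
\begin{equation}
S_1=S_M+Q\big[C-\bar C-\tfrac92(1-\zeta)^2\big],\qquad S_2=Q\,(C-2).
\end{equation}
By (\ref{SM}), $S_1>S_2$ on the brane, so $S$ is continuous and (b) holds. By
(\ref{SM}) again, $S_1\ge S_2$ requires
\begin{equation}
\tfrac92(1-\zeta)^2\le2-4/\bar C, \label{reg}
\end{equation}
and in particular $\zeta>1/3$. On the horizon $\zeta=\bar h^{1/2}\le1/3$ and
$z\le0$, so $S=S_2=0$ and $P=0$ there. This proves (a). Near $\theta=\pi/2$ at
bounded $\sigma$ we have $S=S_2$ and $P=0$, so both functions extend to that
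edge.

From (\ref{eom}), both $S_1$ and $S_2$ have derivatives of the form
\[
\partial_\sigma S=\sin^3\theta\,(G+E)\sin\chi,\quad
\partial_\theta S=\sin^3\theta\,\big[(G-Y)\cos\chi-E\sin\chi\tan\chi\big].
\]
For $S_2$ we have $E=0$ and $G-Y=\bar k(C-2)$. For $S_1$ we have
$G-Y=\bar k\,[C-\frac92(1-\zeta)^2-4/\bar C]$. Using
$C\bar C-G\bar G=2(\zeta^2+\zeta^{-2})$, the data for $S_1$ become
\begin{equation}
E=\tfrac92\zeta(1-\zeta),\quad Y=(1-\zeta)^2\Delta,\quad
\Delta=\tfrac92\bar k-\frac{2(1+1/\zeta)^2}{\bar G}. \label{Delta}
\end{equation}

Take the frame $\be_\parallel=(\sin\chi,\cos\chi)$,
$\be_\perp=(\cos\chi,-\sin\chi)$. Then
\[
u_\parallel=1-\frac{\gamma Y}{G},\qquad
u_\perp=\frac{E+\gamma Y}{G}\tan\chi,\qquad \bv=v\,\be_\perp .
\]
Here $v=N(z)/(N(\sigma)\cos\chi)$ for $0<z<\sigma_0$, and $v=0$ elsewhere. For
$v<1$, property (c) is equivalent to $u_\parallel^2+u_\perp^2/(1-v^2)\le1$,
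that is, to
\begin{equation}
(1-\gamma)(E/\gamma+Y)^2\ \le\ (1-v^2)\,Y\,(2G-\gamma Y). \label{cond}
\end{equation}

\medskip\noindent{\bf (iv) Verification of (\ref{cond}):}
On the brane $E=Y=0$. We show that off the brane (\ref{cond}) is strict for
$0<\theta<\pi/2$ and $\sigma>0$.

\smallskip\noindent{\it Bounds on $\Delta$.}
Let $\zeta\ge1/3$. Since $\bar h=\zeta^2h\le1/9$,
\[
(1-\bar h^2)(\Delta-\tfrac92)=9\bar h^2-2(1+\zeta)^2h
\le-(2+4\zeta+\zeta^2)h\le-\tfrac{31}9h .
\]
Together with $1/\bar G\le9\xi^2/80$, this gives
\begin{equation}
\tfrac92-\tfrac9{40}(1+1/\zeta)^2\xi^2\ \le\ \Delta\ \le\
\tfrac92\big(1-\tfrac34h\big). \label{D1}
\end{equation}

In the region (\ref{reg}) we can also write
$\Delta=\bar k[\frac92-2(1+1/\zeta)^2/\bar C]$ and use
\[
2/\bar C\le\min\big\{\tfrac9{41},\ 1-\tfrac94(1-\zeta)^2\big\}.
\]
For $\zeta\ge0.41$ the first entry gives $\Delta>1.9$. On $(1/3,0.41]$ the
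function $(1+1/\zeta)^2[1-\frac94(1-\zeta)^2]$ increases, because its
logarithmic derivative exceeds $12-4.5$. It is below $1.5$ at $\zeta=0.37$ and
below $2.6$ at $\zeta=0.41$. Thus $\Delta>1.9$ throughout (\ref{reg}), and
$\Delta>3$ there if $\zeta\le0.37$.

It follows that in the region (\ref{reg})
\begin{equation}
W\equiv(1+\xi)\Delta\ge\tfrac72,\qquad\text{and}\quad
W\ge\tfrac92\ \text{ unless }\ 0.37<\zeta<0.5 . \label{W}
\end{equation}
Indeed, for $\zeta\ge0.5$, (\ref{D1}) gives
$W\ge(1+\xi)(4.5-2.025\,\xi^2)\ge4.5$. For any $\zeta\ge1/3$ it gives
$W\ge(1+\xi)(4.5-3.6\,\xi^2)$. This is at least $4.5$ for $\xi\le0.5$ and at
least $3.5$ for $\xi\le0.85$. For larger $\xi$ we use $\Delta>3$ (when
$\zeta\le0.37$) and $\Delta>1.9$ respectively.

\smallskip\noindent{\it Above the brane, $\zeta>1$.}
Here $v=0$, and (\ref{D1}) gives $3.6\le\Delta\le4.5$. So $0<Y\le-E$, and the
left side of (\ref{cond}) is at most
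$E^2/\gamma^2=\frac{81}4\zeta^2(\zeta-1)^2/\gamma^2$. Also
$G\ge\zeta^2\bar G\ge\zeta^2G_0/\gamma^2$, which implies $Y\le G$. The right
side is therefore at least $YG\ge32\,\zeta^2(\zeta-1)^2/\gamma^2$, which is
larger.

\smallskip\noindent{\it Below the brane, $\zeta<1$.}
Here
\begin{equation}
0<Y\le G-(C-2)=2(1-h). \label{Y}
\end{equation}
The upper bound is immediate for $S_2$, and follows from (\ref{reg}) for
$S_1$. Positivity follows from $\Delta>0$ for $S_1$, and from
$(C-2)/G=\tanh2\sigma<1/\bar k$ for $S_2$.

If $z<0$, then $v=E=0$, and (\ref{cond}) reduces to $Y\le2G$. This holds
strictly.

It remains to treat $0\le z\le\sigma_0$. Put $H=e^{-4z}=h_0/\zeta^2$, so that
$h<H\le1$. Since $\log G$ is concave in $\sigma$, we have
$G(\sigma)/G(z)\ge\bar G/G_0$. Then $N^4=Gf^3$ and (\ref{gam}) give
\[
v^2\le\Big(\frac{f(z)}{f(\sigma)}\Big)^{3/2}
=\Big(\frac{1-\eta}{1+\eta}\Big)^{3/2}\le\frac{1-\eta}{1+2\eta},
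\qquad \eta=\frac{H-h}{1-hH}.
\]
The last step is $(1-\eta)(1+2\eta)^2\le(1+\eta)^3$. Hence $v<1$, also on the
brane, and
\begin{equation}
1-v^2\ge\frac{3(H-h)}J,\qquad J\equiv1-hH+2(H-h)\le(1-h)(1+2H). \label{v}
\end{equation}

By (\ref{Y}), $2G-\gamma Y\ge2(1-h)/h$. The left side of (\ref{cond})
decreases with $\gamma$, so we may replace $\gamma$ there by $\xi$. From
$\bar h/h_0=h/H$ we find
\[
\xi^2\le\frac hH,\qquad
\frac{1-\xi^2}{\xi^2}=\frac{H-h}{h}\,\frac{1+h_0\bar h}{1-h_0^2}
\le k_0\frac{H-h}h .
\]
Since $6/k_0>5.85$, it therefore suffices to prove
\begin{equation}
\Psi\equiv\frac{(E+\xi Y)^2\,J}{(1+\xi)(1-h)\,Y}\le5.85 . \label{Psi}
\end{equation}

Where $S=S_2$, (\ref{Y}) gives $\Psi\le2\xi^2J/(1+\xi)\le3$.

Where $S=S_1$, (\ref{Delta}) and (\ref{v}) give
\begin{equation}
\sqrt\Psi\le\sqrt{\frac{1+2H}{W}}\,\Big[\tfrac92\zeta+(1-\zeta)\xi\Delta\Big],
\qquad H\le\frac1{9\zeta^2}. \label{two}
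\end{equation}
Suppose first that $W\ge9/2$. The first term of (\ref{two}) is at most
$\sqrt{1+9\zeta^2/2}$. For the second, (\ref{D1}) and the inequality of
arithmetic and geometric means give
\[
\frac{\xi^2(1+2H)\Delta}{1+\xi}
\le\frac92\,\frac{(\xi^2+2h)(1-\frac34h)}{1+\xi}
\le\frac{3(1+\frac38\xi^2)^2}{1+\xi}\le3 .
\]
So $\sqrt\Psi\le\sqrt{1+9\zeta^2/2}+\sqrt3\,(1-\zeta)$. This is convex in
$\zeta$, and is below $2.38$ at $\zeta=1/3$ and at $\zeta=1$. Hence
$\Psi<5.67$.

Otherwise, by (\ref{W}), $7/2\le W<9/2$ and $0.37<\zeta<0.5$. We insert
$\xi\Delta\le W/2$ in (\ref{two}). The result is convex in $\sqrt W$, and the
larger endpoint value is the one at $W=7/2$. Thus
\[
\Psi\le(0.936+1.47\zeta)^2+\tfrac29\,(1.47+0.936/\zeta)^2 .
\]
This is convex in $\zeta$. It is below $5.75$ at $\zeta=0.37$ and below $5.3$
at $\zeta=0.5$. This proves (\ref{Psi}), and with it the bound (\ref{lower}).

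\medskip\noindent{\bf (v) Continuity of the transition:}
The same functions exclude a jump of the homogeneous density for $L\ge\sqrt3$.
Take a curve with unit tangent $\be$ and length element $dl$ in the
$(\sigma,\theta)$ plane, and let $\tan\alpha=n/(r\sin\theta)^3$. Then
\[
F-F_M-\mt n=\int N\sqrt{n^2+r^6\sin^6\theta}\;
\big[1-\bu\cdot\be\cos\alpha-\bv\cdot\be\sin\alpha\big]\,dl ,
\]
and the bracket is nonnegative by (c).

Fix $n_1>0$ and let $n\ge n_1$. The curve must cross the shell
$\sigma_0+1\le\sigma\le\sigma_0+2$, in which $\alpha$ is bounded away from
zero. Where $v=0$ the bracket is at least $1-\cos\alpha$. The rest of the
shell lies in a compact set with $0<\theta<\pi/2$. There the bracket is
positive off the brane, because (\ref{cond}) is strict. On the brane it is at
least $1-(\cos^2\alpha+v^2\sin^2\alpha)^{1/2}>0$. By compactness there is an
$\varepsilon(n_1)>0$ such that
\begin{equation}
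F\ge F_M+\big(\mt+\varepsilon(n_1)\big)n\qquad\text{for all }n\ge n_1 .
\end{equation}
For $\mu<\mt+\varepsilon(n_1)$ the preferred homogeneous state thus has
$n<n_1$. Its density tends to zero as $\mu$ decreases to $\mt$. In this range
the transition is continuous, as concluded in \cite{FL}, and a first order
line is excluded.

\medskip\noindent{\bf (vi) Effect of the gauge condensate:}
For the functions (\ref{agT}), $d(g-C_8)/dh=-2he^\Phi$. So
$\kappa=2h^2/[L(1-h^2)]$ for any $q$, where now $h=L^{-4}$. Equation (\ref{K})
becomes
\begin{equation}
K=\frac{2h}{L^2(1-h^2)^2}
\Big[3-8h+3h^2-\frac{4\hat q\,(1+h^2)}{1+4\hat q\artanh h}\Big]. \label{KT}
\end{equation}
At $q=0$ this is negative for $h>(4-\sqrt7)/3$, that is, for
$L<L_t\simeq1.22$. Such a change of sign is the origin of the tricritical
point of \cite{FL}.

For heavy quarks the bracket tends to $3-4\hat q$. It is negative for {\it
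every} $L$ once $\hat q\ge0.76$. To see this, put $x=h/(1+h^2)$. The claim is
clear for $x\ge3/8$. For $x<3/8$ we have
$\artanh h=\frac12\artanh2x\le x+\frac87x^2$, and so
\[
\frac1{3-8x}-\artanh h\ \ge\ \frac13-\frac x9+x^2\ \ge\ \frac13-\frac1{324}
\ >\ \frac1{4\hat q},
\]
which is the claim. Hence, for any $q>0$ and any Minkowski embedding,
\begin{equation}
\mu_c<\mt\qquad\text{if}\quad(\pi R^2T)^4\le q/0.76 . \label{qres}
\end{equation}

This conclusion refers to the eight-form term $C_8$ used in \cite{GIN,GSUY}.
It is argued in \cite{Gwak} that this term should be dropped. The bound
(\ref{upper}) applies to that action as well, but $K$ is then different and we
do not claim (\ref{qres}) for it.

\section{Phase transition in dS$_4$}

The phase diagram of \cite{GIN} in dS$_4$ is defined by the static functional
(\ref{F}) with (\ref{agdS}). This functional ignores the dilution of the
charge by the expansion, and our statement is made within the same
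description.

Since $g=a^4$, we have $\kappa=a'/a=2/[L(L^2-1)]$. The terms $\kappa^2$ in
(\ref{K}) cancel, leaving
\begin{equation}
K=\kappa'+\frac\kappa L=-\frac4{(L^2-1)^2}.
\end{equation}
The bound (\ref{upper}) becomes
\begin{equation}
F\le F_M+\mt n-\frac{L^4}{(L^2-1)^4}\,n^2\log\frac1n+O(n^2).
\end{equation}
Thus $\mu_c<\mt$ for every $\lambda>0$ and every Minkowski embedding. Unlike
the thermal curve, the curve $\mu=\mt(\lambda)$ has no segment on which it is
the phase boundary.

This does not conflict with the limit $\mu\to\mt$ found in \cite{GIN} for the
dilute black hole embeddings near $w_L$. Granting that limit, and assuming
that $w_L$ is the unique neutral ground state, the matter which appears at
$\mu_c$ cannot be dilute. The transition is then of first order. The same
remark applies to (\ref{qres}).

\section{Summary}

We have compared the critical chemical potential of the D3/D7 system with the
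effective quark mass by bounding the free energy from both sides.

For $q=0$ and $T\le0.74\,T_d$, the two are equal. No static electric
configuration of the brane, of any density, shape or topology, has less free
energy per quark than a single string. In particular, quarks do not bind into
droplets or lattices below $\mu=\mt$. The homogeneous density rises
continuously from zero at that point.

The equality is not a general property of deconfined phases. It fails whenever
the quantity $K$ of (\ref{K}) is negative. For the actions of \cite{GIN} this
is always so in dS$_4$, and it is so at low temperature for any gauge
condensate.

Our lower bound does not reach the tricritical point. For $q=0$ we have proved
equality for $L\ge\sqrt3$ and strict inequality for $L<L_t\simeq1.22$, and the
global question remains open in between. All statements concern the classical
Abelian probe action. Worldvolume magnetic fields, baryon vertices and
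corrections at finite coupling are not included.

\end{document}
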